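\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={150mm,225mm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathcal{K}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\softO}{\widetilde{O}}
\newcommand{\tmax}{t_{\mathsf{max}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\LP}{LP}

\title{A Short Proof of the Decoding Theorems for\\ Interleaved Linearized Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartz and Puchinger showed that $s$-interleaved linearized Reed--Solomon (ILRS) codes of length $n$ and dimension $k$ admit a list decoder for errors of sum-rank weight $t<\frac{s}{s+1}(n-k+1)$ and two probabilistic unique decoders for $t\le\frac{s}{s+1}(n-k)$. We give a short proof of their three decoding theorems. The radii, the list size and the costs are the same, and we obtain the smaller of the two constants that they state for the failure probability.

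The proof treats the ambient space as a module over the skew polynomial ring. The rows of an error then generate its support, and decoding succeeds if they do so with coefficients of small degree. A decreasing chain of subspaces bounds the probability that they do not.

Apart from linear algebra, only fast arithmetic of skew polynomials is used without proof.
\end{abstract}

\section{Introduction}

The sum-rank weight of a vector is obtained by cutting the vector into blocks and adding up the ranks of the blocks over a subfield. Blocks of length one give the Hamming weight, and a single block gives the rank weight. Linearized Reed--Solomon codes~\cite{MP18,Car} attain the Singleton bound for this weight and include the Reed--Solomon and Gabidulin codes.

An $s$-interleaved code consists of the matrices whose $s$ rows are codewords of a given code. If the errors in the rows share a small support, decoding the rows together corrects more errors than decoding them separately. Bartz and Puchinger~\cite{BP} made this precise for ILRS codes. Their main results are Theorems~1, 2 and~4 of~\cite{BP}, and we prove all three.

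\subsection{Related Results}

The decoders in~\cite{BP} extend those of Loidreau and Overbeck~\cite{LO,Ove} and of Wachter-Zeh and Zeh~\cite{WZZ} for interleaved Gabidulin codes. Their analysis first treats a Loidreau--Overbeck-like (LO-like) decoder by computing with generalized Moore matrices. It then shows that a failure of the interpolation-based decoder forces a failure of the LO-like decoder. The cost bound relies on the approximant basis and root-finding algorithms of~\cite{BJPR}.

The same reduction is used for lifted codes in~\cite{BP24}. H\"ormann and Bartz gave a Gao-like decoder for horizontal interleaving~\cite{HB23} and syndrome-based decoders whose average cost is quadratic in $n$~\cite{HB24}. Bartz, Jerkovits and Rosenkilde~\cite{BJR} replaced approximant bases in the interpolation step by a divide-and-conquer form of K\"otter interpolation~\cite{LMK}. In the commutative setting, Guerrini, Lebreton and Zappatore~\cite{GLZ} studied the uniqueness of simultaneous reconstruction through row degrees of relation modules.

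\subsection{Our Techniques \& Contributions}

Let $e_1,\dots,e_s$ be the rows of an error of weight $t$. They generate a module $W$ of dimension $t$, which is the support of the error. Call the error \emph{good} if every element of $W$ is a combination of the $e_j$ with coefficients of degree less than $d=n-k-t$. The proof has three parts.
\begin{enumerate}
\item If the error is not good, these combinations lie in a hyperplane of $W$. Since the $e_j$ generate $W$, each of the $d$ resulting conditions on a row lowers the dimension. This gives the failure probability (Lemma~\ref{lem:prob}).
\item If the error is good, then every $x^de_j$ is such a combination. These $s$ relations form a system with triangular leading coefficient matrix, which determines the message (Lemmas~\ref{lem:module} and~\ref{lem:root}).
\item For any error within the list decoding radius, counting dimensions gives at least one relation. This bounds the list size.
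\end{enumerate}
In particular, the fast decoder is analyzed without reference to the LO-like decoder. Table~\ref{tab} lists the results.

The contribution is the argument, and its tools are known. The module structure is that of pseudo-linear maps~\cite{Ler}, and the supports are those of~\cite{MP19}. The rank condition behind good errors and the union bound are used in~\cite{Ove,BP}; see~\cite{SSB} for the Hamming metric. The chain of subspaces is the standard argument for the observability index of a linear system~\cite{Kai}. Decoding with the low-degree rows of a reduced basis is taken from~\cite{Bar,BP}. The recursion in Section~\ref{sec:fast} is that of Beckermann and Labahn~\cite{BL}, whose skew versions appear in~\cite{BJPR,BJR}.

\begin{table}[ht]
\centering
\caption{The decoding theorems. Costs are operations in $\F_{q^m}$ (see Section~\ref{sec:cost}).}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.4}
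\begin{tabular}{l|l|l|l|l}
Decoder & Decoding Region & Complexity & In~\cite{BP} & Here\\ \hline\hline
LO-like & $t\le\frac{s}{s+1}(n-k)$ & $O(sn^\omega)$ & Thm.~1 & Thm.~\ref{thm:LO}\\
List & $t<\frac{s}{s+1}(n-k+1)$ & $\softO(s^\omega\M(n))$ & Thm.~2 & Thm.~\ref{thm:list}\\
Probabilistic unique & $t\le\frac{s}{s+1}(n-k)$ & $\softO(s^\omega\M(n))$ & Thm.~4 & Thm.~\ref{thm:unique}
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Notation}

Let $\F=\F_{q^m}$, and let $\sigma$ generate the Galois group of $\F$ over $\Fq$. Dimensions are taken over $\F$ unless stated otherwise. Put $\kappa_q=\prod_{i\ge1}(1-q^{-i})^{-1}$ and $[1,s]=\{1,\dots,s\}$.

The \emph{conjugates} of $a\in\F$ are the elements $\sigma(b)ab^{-1}$ with $b\in\F^*$. We fix nonzero, pairwise non-conjugate elements $a_1,\dots,a_\ell$. Vectors and matrices of length $n=n_1+\dots+n_\ell$ are cut into blocks $E=(E^{(1)}\mid\dots\mid E^{(\ell)})$ of lengths $n_1,\dots,n_\ell$.

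\subsection{Sum-Rank Metric}

For $E\in\F^{s\times n}$, expand $E^{(i)}$ into an $sm\times n_i$ matrix over $\Fq$. Let $U_i\subseteq\Fq^{n_i}$ be the row space of this matrix and let $t_i=\rk_q(E^{(i)})$ be its rank. The \emph{sum-rank weight} and the \emph{support} of $E$ are
\[
\wt(E)=t_1+\dots+t_\ell
\qquad\text{and}\qquad
W=\F U_1\oplus\dots\oplus\F U_\ell\subseteq\F^n,
\]
where $\F U_i$ is the $\F$-span of $U_i$. The support has dimension $\wt(E)$, contains the rows of $E$, and is the sum of the supports of these rows.

\subsection{Skew Polynomials}

Let $A=\F[x;\sigma]$ be the ring of polynomials with the rule $xc=\sigma(c)x$ for $c\in\F$, and let $A_{<d}$ consist of those of degree less than $d$. Setting
\[
xv=\big(\sigma(v^{(1)})a_1\mid\dots\mid\sigma(v^{(\ell)})a_\ell\big)
\]
makes $\F^n$ a left $A$-module. The vector $gv$ is the generalized operator evaluation of $g\in A$ at the entries of $v$. Every support is a submodule, since $x(cu)=\sigma(c)a_iu$ for $c\in\F$ and $u\in U_i$.

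The following bound is standard. Appendix~\ref{app} recalls its proof.

\begin{proposition}[Number of Roots~\cite{MP18,Car}]\label{prop:roots}
If $g\in A$ is nonzero and $gv=0$, then $\deg g\ge\wt(v)$.
\end{proposition}

\subsection{Interleaved Linearized Reed--Solomon Codes}

Fix $1\le k\le n$ and a vector $\beta\in\F^n$ of weight $n$, so that $n_i\le m$ for all $i$. The ILRS codeword of a message $f=(f_1,\dots,f_s)\in A_{<k}^s$ is the matrix $C(f)$ with rows $f_1\beta,\dots,f_s\beta$.

\subsection{Cost Model}\label{sec:cost}

We use the model of~\cite{BJPR,BP}. An arithmetic operation in $\F$ or an application of a power of $\sigma$ has unit cost, $\omega$ is the exponent of matrix multiplication, and $\softO$ hides logarithmic factors. The function $\M(n)$ bounds the cost of multiplying skew polynomials of degree at most $n$. As usual, $\M(n)/n$ is nondecreasing and $\M(2n)=O(\M(n))$. One can take $\M(n)=O(n^{1.635})$~\cite{PW}. Two $s\times s$ matrices with entries of degree at most $n$ can be multiplied at cost $O(s^\omega\M(n))$.

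We quote one result, which also underlies~\cite{BP}. For skew polynomials of degree at most $n$, right division and the least common left multiple (lclm) cost $\softO(\M(n))$; see~\cite{CL17a,CL17b} and~\cite[Sec.~V]{BJPR}. It follows that $gv$ can be computed at cost $\softO(\M(n))$ for $\deg g\le n$ and $v\in\F^n$ (Appendix~\ref{app}).

\section{Decoding of Interleaved Linearized Reed--Solomon Codes}

We first study the error on its own and then turn to the decoders.

\subsection{Sum-Rank Error Channel}

Throughout, the received word is $R=C(f)+E$, with rows $r_j=f_j\beta+e_j$. The error $E$ has weight $t$ and support $W$. We put
\[
d=n-k-t,\qquad \tmax=\tfrac{s}{s+1}(n-k),\qquad
P_t=\kappa_q^{\ell}\,q^{-m((s+1)(\tmax-t)+1)}.
\]
Note that $(s+1)(\tmax-t)=sd-t$.

\begin{lemma}[Support of the Error]\label{lem:supp}\leavevmode
\begin{enumerate}
\item We have $W=Ae_1+\dots+Ae_s$. If $s=1$, then $W=A_{<t}e_1$.
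\item If $g\in A_{<n-t}$ and $g\beta\in W$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=1$, the vectors $e_1,xe_1,\dots,x^{t-1}e_1$ lie in $W$ and are independent by Proposition~\ref{prop:roots}, so they form a basis. Adding the supports of the rows gives the first claim for all $s$.

In particular, $\F^n=A\beta$. If $g\ne0$ and $g\beta\in W$, then right division by $g$ shows that $\F^n=W+A_{<\deg g}\beta$. Hence $n\le t+\deg g$.
\end{proof}

\begin{definition}[Good Error]
The error $E$ is \emph{good} if $W=A_{<d}e_1+\dots+A_{<d}e_s$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}[Probability of a Bad Error]\label{lem:prob}
Let $t\le\tmax$. An error drawn uniformly from the matrices of weight $t$ is bad with probability at most $P_t$.
\end{lemma}

\begin{proof}
If $s=1$, then $t\le d$ and every error is good by Lemma~\ref{lem:supp}. Let $s\ge2$, write $z=q^m$, and condition on the support $W$. In coordinates with respect to a basis of $U_i$, the block $E^{(i)}$ is an arbitrary $s\times t_i$ matrix with $\Fq$-independent columns. So the number of errors with support $W$ is
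\[
z^{st}\prod_{i=1}^{\ell}\prod_{j=0}^{t_i-1}(1-q^{j-sm}).
\]

If $E$ is bad, then some hyperplane $H$ of $W$ contains every $A_{<d}e_j$. Consider the subspaces
\[
H_i=\{v\in W: A_{<i}v\subseteq H\},\qquad W=H_0\supseteq H=H_1\supseteq H_2\supseteq\cdots.
\]
The rows of $E$ lie in $H_d$. Suppose that $H_i=H_{i+1}$ for some $i<d$. Since $xH_{i+1}\subseteq H_i$, the space $H_{i+1}$ is then a submodule. It lies in $H$ and contains the rows of $E$, which is impossible because these rows generate $W$. Hence $\dim H_d\le t-d$.

Each hyperplane therefore accounts for at most $z^{s(t-d)}$ bad errors, and there are fewer than $z^t/(z-1)$ hyperplanes. The probability of a bad error is thus at most
\begin{equation}\label{eq:prob}
z^{-(sd-t+1)}\cdot\frac{1}{1-q^{-m}}\prod_{i=1}^{\ell}\prod_{j=0}^{t_i-1}\frac1{1-q^{j-sm}}.
\end{equation}
For each $i$, the exponents $sm-j$ are distinct and exceed $m$, because $t_i\le m$ and $s\ge2$. So each block contributes at most $\kappa_q$, even after the factor $(1-q^{-m})^{-1}$ is assigned to the first block.
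\end{proof}

\subsection{Loidreau--Overbeck-like Decoder}

This subsection is not needed for the fast decoders in Section~\ref{sec:int}.

\begin{theorem}[LO-like Decoding]\label{thm:LO}
Let $E$ be uniformly distributed among the matrices of weight $t\le\tmax$. Algorithm~\ref{alg:LO} returns $f$ with probability at least $1-P_t$. It uses $O(sn^\omega)$ operations in $\F$ and $O(mn^{\omega-1})$ operations in $\Fq$.
\end{theorem}

\begin{algorithm}[{\cite[Algorithm~1]{BP}}]\label{alg:LO}
The input is $R$ and $t$.
\begin{enumerate}
\item Compute the orthogonal space of $V=A_{<n-t-1}\beta+\sum_jA_{<d}r_j$. If it is a line, let $h$ span it. Otherwise declare a failure.
\item For each $i$, compute an invertible $T_i\in\Fq^{n_i\times n_i}$ whose first $n_i-\rk_q(h^{(i)})$ columns span $U_i'=\{u\in\Fq^{n_i}:h^{(i)}u^\top=0\}$.
\item Multiply the $i$-th blocks of $\beta$ and $R$ by $(T_i^{-1})^\top$ and keep their last $\rk_q(h^{(i)})$ columns. Call the results $\tilde\beta$ and $\tilde R$. For each $j$, return the polynomial of degree less than $\wt(\tilde\beta)$ that maps $\tilde\beta$ to $\tilde r_j$.
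\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:LO}]
By Lemma~\ref{lem:prob} we may assume that $E$ is good. Since $A_{<d}f_j\subseteq A_{<n-t-1}$, we have $V=A_{<n-t-1}\beta+W$. By Lemma~\ref{lem:supp}(2), $V$ is a hyperplane and contains no $g\beta$ with $\deg g=n-t-1$.

The submodule $W'=\bigoplus_i\F U_i'$ satisfies $W\subseteq W'\subseteq V$. If $W'\neq W$, then $W'$ contains $g\beta$ for some nonzero $g\in A_{<n-t-1}$. It then contains all $x^ig\beta$, and one of the $x^ig$ has degree $n-t-1$, a contradiction. Thus $U_i'=U_i$ for all $i$.

The last $n_i-t_i$ columns of $(T_i^{-1})^\top$ are orthogonal to $U_i$, so Step~3 removes the error. Column operations over $\Fq$ within a block commute with the action of $A$. Hence $\tilde r_j=f_j\tilde\beta$ with $\wt(\tilde\beta)=n-t\ge k$, and this determines $f_j$ by Proposition~\ref{prop:roots}.

Steps~1 and~3 are linear algebra over $\F$ on matrices with $O(sn)$ rows and at most $n$ columns. Step~2 is an echelon form computation on one $m\times n_i$ matrix over $\Fq$ per block. This gives the stated costs.
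\end{proof}

\subsection{Interpolation-Based Decoding}\label{sec:int}

The rest of this section proves the two main theorems.

\begin{theorem}[List Decoding]\label{thm:list}
Let $t<\frac{s}{s+1}(n-k+1)$. With $\softO(s^\omega\M(n))$ operations in $\F$ one can find a list of at most $q^{mk(s-1)}$ messages that contains every $f'\in A_{<k}^s$ with $\wt(R-C(f'))<\frac{s}{s+1}(n-k+1)$.
\end{theorem}

The list can be exponentially large. As with the root-finding algorithm of~\cite{BJPR} used in~\cite{BP}, it is returned as a parametrized affine space.

\begin{theorem}[Probabilistic Unique Decoding]\label{thm:unique}
Let $E$ be uniformly distributed among the matrices of weight $t\le\tmax$. With $\softO(s^\omega\M(n))$ operations in $\F$ one obtains either $f$ or a declared failure, and the probability of failure is at most $P_t$.
\end{theorem}

\subsubsection{Interpolation Step}

Let $w\in\mathbb Z^{s+1}$. For a nonzero $Q=(Q_0,\dots,Q_s)\in A^{s+1}$, put $\deg_wQ=\max_j(\deg Q_j+w_j)$. The \emph{leading position} $\LP_w(Q)$ is the largest index that attains this maximum. A matrix $B$ with rows $B_0,\dots,B_s$ is \emph{$w$-ordered} if $\LP_w(B_j)=j$ for all $j$. This is the ordered weak Popov form.

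For such a matrix put $w_j'=\deg_wB_j$. The nonzero summands $u_jB_j$ of a combination $uB$ have different leading positions, so their leading terms cannot cancel. Hence, for $u\neq0$,
\begin{equation}\label{eq:pred}
\deg_w(uB)=\deg_{w'}(u)\qquad\text{and}\qquad\LP_w(uB)=\LP_{w'}(u).
\end{equation}
In particular, $B_j$ has the least degree among all combinations with leading position $j$.

For decoding we take $w=(0,k-1,\dots,k-1)$ and a $w$-ordered basis $B$ of the \emph{interpolation module}
\[
\K=\{Q\in A^{s+1}:Q_0\beta+Q_1r_1+\dots+Q_sr_s=0\}.
\]
By Proposition~\ref{prop:fast} below, such a basis with entries of degree at most $n$ can be computed at cost $\softO(s^\omega\M(n))$. We call $f$ a \emph{root} of $Q$ if $Q_0+\sum_{i\ge1}Q_if_i=0$.

\begin{lemma}[Interpolation Module and Error]\label{lem:module}\leavevmode
\begin{enumerate}
\item The message $f$ is a root of every $Q\in\K$ with $\deg_wQ<n-t$.
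\item Let $Q_1e_1+\dots+Q_se_s=0$, where the $Q_i$ are not all zero. Let $\delta$ be their largest degree and let $j$ be the last index with $\deg Q_j=\delta$. Then $\deg_wB_j\le\delta+k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $r_i=f_i\beta+e_i$ shows that $Q\in\K$ if and only if
\[
\Big(Q_0+\sum_{i\ge1}Q_if_i\Big)\beta=-\sum_{i\ge1}Q_ie_i.
\]
The right-hand side lies in $W$, so the first claim follows from Lemma~\ref{lem:supp}(2). For the second, put $Q_0=-\sum_{i\ge1}Q_if_i$. Then $Q\in\K$ has degree $\delta+k-1$ and leading position $j$, and~\eqref{eq:pred} applies.
\end{proof}

\subsubsection{Root-Finding Step}

We now allow negative powers of $x$, and write $[g]$ for the part of $g$ with nonnegative exponents. Messages are treated as column vectors.

\begin{lemma}[Root Finding]\label{lem:root}
Let $J\subseteq[1,s]$. At cost $\softO(s^\omega\M(n))$ one can compute a matrix $T$ and a vector $y$ over $\F[x,x^{-1};\sigma]$ such that
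\[
\List_J=\big\{[T(y+g)]: g\in A_{<k}^s,\ g_j=0\text{ for all }j\in J\big\}\subseteq A_{<k}^s
\]
contains every message that is a root of all $B_j$ with $j\in J$. We have $|\List_J|\le q^{mk(s-|J|)}$, and each member is obtained from its parameter $g$ at cost $O(s^2\M(n))$.
\end{lemma}

\begin{proof}
Define an $s\times s$ matrix $S$ and a vector $y$ row by row. For $j\in J$, put $\delta_j=\deg B_{j,j}$ and
\[
S_j=x^{-\delta_j}(B_{j,1},\dots,B_{j,s}),\qquad y_j=-x^{-\delta_j}B_{j,0}.
\]
For $j\notin J$, let $S_j$ be the $j$-th unit vector and $y_j=0$. A common root $f'$ satisfies $Sf'=y+g$, where $g_j=f_j'$ for $j\notin J$ and $g_j=0$ for $j\in J$.

Since $B$ is $w$-ordered, we have $\deg y<k$ and $\deg S\le0$, and the constant term of $S$ is lower triangular with nonzero diagonal. Let $T$ be the inverse of this constant term, so that $\deg(I-TS)\le-1$. The Newton step $T\gets2T-TST$ squares $I-TS$. After $\lceil\log_2k\rceil$ steps we have $\deg(I-TS)\le-k$. Terms of degree at most $-k$ can be discarded throughout, so each step costs $O(s^\omega\M(n))$. Finally, $(I-TS)f'$ has negative degree, and therefore $f'=[TSf']=[T(y+g)]$.
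\end{proof}

\begin{algorithm}[Interpolation-Based Decoder]\label{alg:int}
The input is $R$ and an integer radius $\tau$. Compute $B$, put $J=\{j\in[1,s]:\deg_wB_j<n-\tau\}$, and return $\List_J$.
\end{algorithm}

This costs $\softO(s^\omega\M(n))$. Lemma~\ref{lem:module}(1) applies to every way of writing $R$ as a codeword plus an error, so $\List_J$ contains every $f'$ with $\wt(R-C(f'))\le\tau$. It remains to show that $J$ is large enough.

\subsubsection{List Decoding}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Run Algorithm~\ref{alg:int} with the largest integer $\tau<\frac{s}{s+1}(n-k+1)$. Then $s(n-k-\tau+1)>\tau\ge\dim W$, so the vectors $x^ie_j$ with $0\le i\le n-k-\tau$ and $j\in[1,s]$ are linearly dependent. Lemma~\ref{lem:module}(2) gives $\deg_wB_j<n-\tau$ for some $j\in[1,s]$. Hence $|J|\ge1$ and $|\List_J|\le q^{mk(s-1)}$.
\end{proof}

\subsubsection{Probabilistic Unique Decoding}

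\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Run Algorithm~\ref{alg:int} with $\tau=t$ and declare a failure unless $J=[1,s]$. If $J=[1,s]$, the list has a single member, which is $f$.

Let $E$ be good. For every $j$, the vector $x^de_j\in W$ is a combination of $e_1,\dots,e_s$ with coefficients of degree less than $d$. Lemma~\ref{lem:module}(2) with $\delta=d$ gives $\deg_wB_j\le d+k-1<n-t$. Thus $J=[1,s]$, and Lemma~\ref{lem:prob} bounds the probability of failure.
\end{proof}

\begin{remark}
The weight $t$ is needed only to detect a failure. A decoder that does not know $t$ can apply Lemma~\ref{lem:root} with $J=[1,s]$ directly, and it returns $f$ for every good error.
\end{remark}

\subsection{Comparison to Previous Work}

Lemma~\ref{lem:prob} replaces Lemmas~6 and~7 of~\cite{BP}. The chain $H_i$ removes the need for Moore matrices of the inverse automorphism and for a bound on the weight of their kernel vectors. The proof of Theorem~\ref{thm:LO} replaces Lemmas~4 and~5 of~\cite{BP} and does not use the minimum distance of the dual code. Lemmas~\ref{lem:module} and~\ref{lem:root} replace Lemmas~8--10, Theorem~3 and Proposition~4 of~\cite{BP}, together with the reduction between the two decoders and the root-finding algorithm of~\cite{BJPR}.

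Theorem~4 of~\cite{BP} is stated with the factor $\kappa_q^\ell$. Its proof uses the degree constraint $n-\tmax$ and appeals to their Theorem~1, which has the factor $\kappa_q^{\ell+1}$. With the constraint $n-t$, the argument above gives the stated factor $\kappa_q^\ell$ for every $t\le\tmax$.

\section{Fast Interpolation}\label{sec:fast}

It remains to compute the basis $B$. The following result is known~\cite{BP,BJR}. We include a proof, which needs only~\eqref{eq:pred}.

\begin{proposition}[Computing an Ordered Basis]\label{prop:fast}
For $v_0,\dots,v_s\in\F^n$ and $w\in\mathbb Z^{s+1}$, the module $\K(v)=\{Q\in A^{s+1}:\sum_jQ_jv_j=0\}$ has a $w$-ordered basis with entries of degree at most $n$. Such a basis can be computed at cost $\softO(s^\omega\M(n))$.
\end{proposition}

\begin{proof}
Since $x$ acts on each coordinate separately, we can use induction on $n$.

Let $n=1$. If all $v_j$ vanish, take the unit vectors $\epsilon_0,\dots,\epsilon_s$. Otherwise choose $p$ with $v_p\neq0$ such that $(w_p,p)$ is lexicographically least. Let $c\in\F$ satisfy $(x-c)v_p=0$, and put
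\[
B_p=(x-c)\epsilon_p,\qquad B_j=\epsilon_j-v_jv_p^{-1}\epsilon_p\quad(j\ne p).
\]
These rows lie in $\K(v)$ and are $w$-ordered by the choice of $p$. Modulo their span, every $Q$ is a constant multiple of $\epsilon_p$, and such a multiple lies in $\K(v)$ only if it is zero. So they form a basis.

For $n>1$, compute a $w$-ordered basis $B'$ for the first half of the coordinates, and let $w'$ list its $w$-weighted row degrees. Compute $v_i'=\sum_jB'_{i,j}v_j$ on the second half, and then a $w'$-ordered basis $B''$ of $\K(v')$. We have $\K(v)=\{uB':u\in\K(v')\}$, so $B''B'$ is a basis of $\K(v)$. It is $w$-ordered by~\eqref{eq:pred}, and the degree bounds of the two factors add up to $n$.

Besides the two recursive calls, this step needs $(s+1)^2$ evaluations and one matrix product. Each of the $O(\log n)$ levels of the recursion therefore costs $\softO(s^\omega\M(n))$.
\end{proof}

\section{Conclusion}

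\subsection{Summary}

We proved the three decoding theorems of~\cite{BP} from the fact that the rows of an error generate its support. One relation of small degree among these rows gives list decoding, and one such relation for each row gives unique decoding. The latter relations exist except with probability at most $P_t$.

\subsection{Remarks on Generality}

The factor $\kappa_q^\ell$ can be replaced by $(1-q^{-m})^{-2}$ for every $\ell$. Indeed, there are only $q-1$ nonzero conjugacy classes, so $\ell\le q-1$. For $s\ge2$, the numbers $q^{j-sm}$ in~\eqref{eq:prob} thus sum to at most $(q^m-1)q^{-sm}<q^{-m}$, and the double product is at most $(1-q^{-m})^{-1}$. For $s=1$ there are no bad errors.

The application to the skew metric in~\cite{BP} uses the decoders only through the theorems proved here, and we do not repeat it.

\subsection{Outlook \& Future Work}

The proof of Lemma~\ref{lem:prob} uses little more than a module and a random generating tuple. It would be interesting to apply it to lifted codes~\cite{BP24} and to decoding with erasures~\cite{HB24}.

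\appendix
\section{Proofs of Standard Facts from Section 2}\label{app}

\subsection{Proof of Proposition~\ref{prop:roots}}

For $c\in\F$, the polynomial $x-c$ acts on the entries of block $i$ by the $\Fq$-linear map $b\mapsto\sigma(b)a_i-cb$. This map has a nonzero kernel only if $c$ is conjugate to $a_i$, which happens for at most one $i$. The kernel is then a line over $\Fq$, because the ratio of two nonzero elements of it is fixed by $\sigma$. Hence $\wt((x-c)v)\ge\wt(v)-1$.

Now let $gv=0$ with $g\neq0$ and $v\neq0$. Choose a nonzero entry $b$ of $v$, say in block $i$, and put $c=\sigma(b)a_ib^{-1}$. Write $g=g'\,(x-c)+\rho$ with $\rho\in\F$. The corresponding entry of $gv$ is $\rho b$, so $\rho=0$. Thus $g'$ annihilates $(x-c)v$, and induction on the degree gives $\deg g-1=\deg g'\ge\wt(v)-1$. \qed

\subsection{Fast Evaluation}

This is the remainder tree of~\cite[Sec.~V]{BJPR}. As just seen, the entry of $gv$ at a nonzero entry $b$ of $v$ is $\rho b$, where $\rho$ is the right remainder of $g$ modulo a linear polynomial. Place these linear polynomials at the leaves of a balanced binary tree and label each inner node by the lclm of its children. The degree of a label is at most the number of leaves below it. Reducing $g$ modulo the labels, from the root downwards, yields all the remainders. There are $O(\log n)$ levels, and each costs $\softO(\M(n))$. \qed

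\end{document}
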